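\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}

\title{The Aronson--B\'enilan estimate fails with every constant\\ for porous medium flow with fractional pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the porous medium equation $\partial_t\rho=\nabla\cdot(\rho\nabla p)$ on $\R^N$ with the fractional pressure $p=(-\Delta)^{-s}\rho$. At both endpoints $s=0$ and $s=1$ its solutions obey the Aronson--B\'enilan estimate $\Delta p\ge -C/t$. Our main result is that for each $s\in(\frac12,1)$ and all sufficiently large $N$ this estimate is false, whatever the constant. In fact, $\Delta p$ can become arbitrarily negative near any prescribed positive time, for smooth and compactly supported data which are arbitrarily close to a Barenblatt profile. For a generic datum, $\Delta p$ is unbounded from below on every time interval. These statements apply to every weak solution. The proof combines a blow-up at a point which is about to be reached by the free boundary with barriers for thin shells whose errors vanish as the dimension grows.
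\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the nonlocal porous medium equation
\begin{equation}\label{PME}
 \partial_t\rho=\nabla\cdot(\rho\nabla p),\qquad p=(-\Delta)^{-s}\rho\qquad\text{on }(0,\infty)\times\R^N,
\end{equation}
where $\rho\ge0$ is a density, $p$ is its pressure and $0<s<1$. It describes a continuum of particles which repel each other through the Riesz potential $|X|^{2s-N}$.

Equation \eqref{PME} appears in the theory of dislocations \cite{BKM} and as a mean-field limit of interacting particles \cite{Due}. Caffarelli and V\'azquez \cite{CV} constructed weak solutions with finite speed of propagation. Boundedness and H\"older continuity are studied in \cite{CSV}, the large-time behaviour in \cite{CV2}, and explicit self-similar (Barenblatt) solutions were found in \cite{BIK}. For $N\ge2$ the theory is much less complete than for the local equation; see \cite[Section 10.3]{Vaz}.

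The local theory rests on the estimate of Aronson and B\'enilan \cite{AB},
\begin{equation}\label{AB}
 \Delta p\ge-\frac Ct,
\end{equation}
which holds at $s=0$ with $C=N/(N+2)$. It bounds the rate at which the flow expands volumes, independently of the datum, and it is the starting point of the regularity theory of the free boundary \cite{CF}. For recent extensions see \cite{BPS,Cou,DFM}. Estimate \eqref{AB} also holds at the other endpoint $s=1$, where it is the universal bound $\rho\le1/t$ \cite{SV}. For every $s$ in between, the Barenblatt solutions satisfy \eqref{AB} with $C=N/(N+2-2s)$, and \eqref{AB} is invariant under the scalings of \eqref{PME}. This raises the question whether \eqref{AB} holds for \eqref{PME}, at least with some constant $C=C(N,s)$.

The corresponding question for linear diffusion was raised in \cite{Gar}. Although the fractional Laplacian satisfies no Bakry--\'Emery condition with finite dimension \cite{SWZ}, Weber and Zacher \cite{WZ} proved a Li--Yau inequality with the bound $C/t$ for the fractional heat equation. Thus the breakdown of the usual maximum principle argument does not decide the matter. For \eqref{PME} we know of no answer in the literature.

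Our goal is to show that the answer is negative. For $\frac12<s<1$ and large $N$ there is no lower bound on $\Delta p$ at positive times, even if the bound may depend on the mass, the height and the support of the datum, and on a lower bound for $\Delta p$ at $t=0$.

Section \ref{s:main} contains the main result, Theorem \ref{t:main}, and Theorem \ref{t:tube}, which concerns the equation that remains after a blow-up. We prove Theorem \ref{t:tube} in Section \ref{s:tube} and deduce Theorem \ref{t:main} from it in Section \ref{s:blow}. Two technical lemmas are proved in Appendix \ref{s:app}.

\section{Main results}\label{s:main}

\subsection{Preliminaries}

Throughout, $s\in(\frac12,1)$, $\sigma:=1-s\in(0,\frac12)$ and $N=n+2$ with $n\ge5$. We write
\[
 X=(x,y,z)\in\R\times\R^n\times\R,\qquad \tau:=\frac{|y|^2}{2n},
\]
and we call a set $\{\tau\le R'\}$ a \emph{tube}. Let
\[
 L:=(-\Delta)^\sigma,\qquad v[f]:=-\nabla(-\Delta)^{-s}f .
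\]
Then $\nabla\cdot v[f]=Lf$, and $\Delta p=-L\rho$ in \eqref{PME}. Since $2\sigma<1$, the operator $L$ maps bounded Lipschitz functions to bounded functions. The kernel of $v$ is a multiple of $X|X|^{-N-2\sigma}$. Hence, if $f$ is bounded and is either integrable or supported in a tube, then $v[f]$ is bounded and H\"older continuous with exponent $1-2\sigma$. Outside $\supp f$, the function $-Lf$ is the convolution of $f$ with a positive multiple of $|X|^{-N-2\sigma}$. We call it the \emph{compression} exerted by $f$.

It is convenient to include lower order terms, and to consider
\begin{equation}\label{G}
 \partial_tu+\nabla\cdot(u\,v[u])+b\cdot\nabla u=cu\qquad\text{on }(0,T)\times\R^N,
\end{equation}
where $b(\cdot,0)$, $\nabla b$ and $c$ are bounded. The material derivative is $D:=\partial_t+(v[u]+b)\cdot\nabla$.

\begin{defn}\label{d:sol}
A \emph{solution} of \eqref{G} is a bounded distributional solution $u\ge0$ which is weakly-$*$ continuous on $[0,T]$, belongs to $L^2(0,T;H^\sigma_{\rm loc})$, and either belongs to $L^\infty(0,T;L^1)$ or is supported in a tube. We use two special cases:
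\begin{enumerate}[label=(\roman*)]
 \item a \emph{weak solution} of \eqref{PME} is a solution in $L^\infty(0,T;L^1)$ with $b=0$ and $c=0$;
 \item a \emph{tube solution} is a solution supported in a tube, with $c=0$ and $b=-a(t)z\,e_z$ for some bounded function $a$.
\end{enumerate}
\end{defn}

By \cite[Theorem 4.1]{CV}, every datum with $0\le\rho_0\le Ce^{-|X|}$ admits a global bounded distributional solution $\rho\in C([0,\infty);L^1)$ with $(-\Delta)^{\sigma/2}\rho\in L^2((0,\infty)\times\R^N)$. This is a weak solution in our sense. We do not assume uniqueness. All inequalities for $\Delta p$ or $Lu$ are meant in the sense of distributions.

\subsection{Main Theorems}

\begin{thm}\label{t:main}
For every $s\in(\frac12,1)$ there is an $N_0$ such that the following holds for all $N\ge N_0$. Let $0<t_1<t_2$ and $K>0$. Then there exists $\rho_0\in C_c^\infty(B(0,1))$ with
\[
 0\le\rho_0\le1,\qquad \Delta(-\Delta)^{-s}\rho_0\ge-1,
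\]
such that no weak solution of \eqref{PME} on $[0,t_2]$ with datum $\rho_0$ satisfies
\[
 \Delta p\ge-K\qquad\text{on }(t_1,t_2)\times\R^N.
\]
\end{thm}

Up to a rescaling, $\rho_0$ is an arbitrarily small perturbation in $L^1\cap L^\infty$ of a Barenblatt profile. The perturbation contains a tiny cloud of mass which lies ahead of the free boundary. After a blow-up and a change of time this cloud becomes a tube solution, and a bound $\Delta p\ge-K$ turns into $Lu\le M/t$ with $M=\frac s{2s-1}+1$. This constant depends neither on $K$ nor on $N$. Therefore Theorem \ref{t:main} reduces to the following statement.

\begin{thm}\label{t:tube}
Let $s\in(\frac12,1)$ and $M>0$. There exist $0<T_0<T$ and $n_0$ with the following property. For each $n\ge n_0$ there is a smooth, bounded, Lipschitz function $u_0\ge0$, supported in a tube, such that no tube solution on $[0,T]$ with datum $u_0$ (and any function $a$) satisfies
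\begin{equation}\label{ABM}
 Lu\le\frac Mt\qquad\text{on }(T_0,T)\times\R^N.
\end{equation}
\end{thm}

Next we outline the construction behind Theorem \ref{t:tube}. For large $n$ the Laplacian acts on functions of $(x,\tau)$ like $\partial_\tau+\partial_x^2$. As a consequence, mass hardly moves in $\tau$, and a shell $\{\tau\approx\tau_0\}$ feels only the shells which surround it. The amplitude $A$ of a thin shell follows the logistic law $DA=A(c-A)$, where $c$ is the compression exerted by the other shells. Our datum has three parts.
\begin{itemize}
 \item A distant \emph{wall} exerts a compression close to $1$ for a very long time.
 \item A \emph{laminate} consists of many thin shells whose thickness depends on $x$. It starts with amplitude $e^{-T_0}$, so that it becomes relevant only at time $T_0$. After that its shells cannot grow any further, and they slide in the $x$-direction.
 \item A \emph{probe} is a very thin cylinder around $\{y=0\}$. Its amplitude records the compression.
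\end{itemize}
The laminate is designed to push the probe towards lower compression. The density of the probe then decreases along the flow at a definite rate, at times larger than $T_0$. Since $T_0$ can be taken very large, this contradicts \eqref{ABM}.

To control the shells we read $\Delta p$ as a singular integral of the density and compare the density with explicit profiles. This technique was used for tail estimates in \cite[Section 4]{CV}, and for a bound on equilibrium densities which is uniform in a large parameter in \cite{vMT}. We need it for arbitrary weak solutions. For this we use the commutator estimates of \cite{DL,CET} and the inequality of \cite{CC}.

\subsection{Corollaries}

In both corollaries, $s\in(\frac12,1)$ and $N\ge N_0$.

\begin{cor}\label{c:AB}
For every $C>0$ there is a datum $0\le\rho_0\in C_c^\infty(\R^N)$ such that no global weak solution with this datum satisfies \eqref{AB}.
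\end{cor}

This is Theorem \ref{t:main} with $(t_1,t_2)=(1,2)$ and $K=C$. The failure is also typical. Let $\mathcal X$ be the complete metric space of continuous functions $f\ge0$ with $e^{|X|}f\to0$ at infinity, with distance $\|e^{|X|}(f-g)\|_\infty$.

\begin{cor}\label{c:gen}
There is a dense $G_\delta$ subset of $\mathcal X$ such that, for every global weak solution with datum in this set and for all $0<t_1<t_2$, the distribution $\Delta p$ is not bounded from below on $(t_1,t_2)\times\R^N$.
\end{cor}

We prove Corollary \ref{c:gen} in Section \ref{s:gen}.

\subsection{Discussion}

\textbf{Consequences.} A one-sided Lipschitz bound on the velocity, that is, a lower bound on $\nabla^2p$, implies a lower bound on $\Delta p$. Theorem \ref{t:main} therefore excludes a priori bounds of this type as well. A theory of uniqueness or of free boundary regularity for \eqref{PME} which covers all $s$ and $N$ cannot be based on either estimate.

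\smallskip\noindent
\textbf{Limitations.} We make no claim for $s\le\frac12$ or for small $N$, and we do not compute $N_0$. The condition $s>\frac12$ is used in several independent ways. It makes the velocity bounded, it makes the field of a single shell negligible in \eqref{near}, it gives the sign in Lemma \ref{l:m}, and it makes the time change in Section \ref{s:red} unbounded.

\section{Proof of Theorem \ref{t:tube}}\label{s:tube}

Section \ref{s:prel} collects general properties of \eqref{G}, and Section \ref{s:dim} treats the limit $n\to\infty$. We define the datum in Section \ref{s:datum}, establish the barriers for one shell in Section \ref{s:shell}, and apply them in Section \ref{s:three}.

\subsection{Preliminaries}\label{s:prel}

\paragraph{Supports.} We use the weight $\omega:=(1+|X|^2)^{-(N+2\sigma)/2}$. It satisfies
\begin{equation}\label{omega}
 (1+|X|)|\nabla\omega|+|L\omega|\le C\omega .
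\end{equation}
For $L\omega$ this follows by splitting the singular integral at distance $(1+|X|)/2$ from $X$; compare \cite{BV}.

\begin{lem}[Propagation of supports]\label{l:supp}
Let $u$ solve \eqref{G}. Let $\phi\ge0$ be bounded and locally Lipschitz in $(t,X)$, with $D\phi\le C\phi$ a.e.\ on $\{u>0\}$. If $\phi u=0$ at $t=0$, then $\phi u=0$ for all $t$.
\end{lem}

\begin{proof}
We have $\partial_t(\phi u)+\nabla\cdot(\phi u(v[u]+b))\le C'\phi u$. Test with $\omega$ and apply Gronwall's lemma.
\end{proof}

We mostly take $\phi=\min\{(g-E(t))_+,1\}$. The conclusion is then that the inequality $g\le E$ persists on $\supp u$ if $Dg\le E'$ there.

\paragraph{Comparison and compactness.} The next two lemmas are proved in Appendix \ref{s:app}. In the first one, $D$ is the material derivative of $u$. It does not compare two solutions.

\begin{lem}[Barriers]\label{l:comp}
Let $u$ solve \eqref{G}, and let $\varphi\ge0$ be bounded and Lipschitz on $[0,T]\times\R^N$.
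\begin{enumerate}[label=(\roman*)]
 \item Suppose that $\varphi(0)\ge u(0)$, and that a.e.\ on $\{u>0\}$ the function $\varphi$ is bounded away from $0$ and satisfies $D\varphi\ge\varphi(c-L\varphi)$. Then $u\le\varphi$.
 \item Suppose that $\varphi(0)\le u(0)$ and that $D\varphi\le\varphi(c-L\varphi)$ a.e.\ on $\{\varphi>0\}$. Then $u\ge\varphi$.
 \item If $Lu-c\le\nu$ for $t>t'$ in a neighbourhood of $\supp\varphi$, then for $t>t'$ the differential inequality in (ii) may be replaced by $D\varphi\le-\nu\varphi$.
\end{enumerate}
\end{lem}

With a barrier which is constant in space, (i) gives
\begin{equation}\label{max}
 \|u(t)\|_\infty\le\|u(0)\|_\infty\exp\Big(t\sup_{\{u>0\}}c\Big).
\end{equation}

\begin{lem}[Compactness]\label{l:cpt}
Let $u^i$ be uniformly bounded solutions of \eqref{G} with coefficients $b^i,c^i$. Suppose that they are bounded in $L^\infty(0,T;L^1)$ or supported in a common tube, and that $(b^i,\nabla b^i,c^i)\to(b,\nabla b,c)$ in $L^\infty$ on bounded sets, with $b,c$ as in \eqref{G}. Then a subsequence converges weakly-$*$, uniformly in $t\in[0,T]$, to a solution $u$ with coefficients $b,c$, and $v[u^i]\to v[u]$ locally uniformly.
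\end{lem}

\paragraph{Splitting.} Suppose that a solution is a sum $u=u_1+u_2$ of two pieces whose supports stay a positive distance apart. Then $u_1$ solves \eqref{G} with the coefficients
\begin{equation}\label{split}
 b+v[u_2]\qquad\text{and}\qquad c-Lu_2,
\end{equation}
where $v[u_2]$ and $Lu_2$ are cut off near $\supp u_2$. Away from $\supp u_2$ the material derivative is unchanged.

\subsection{The operators in high dimension}\label{s:dim}

With $c_\sigma:=\sigma/\Gamma(s)$ we have the subordination formulas
\[
 Lf=c_\sigma\int_0^\infty(f-e^{r\Delta}f)\frac{dr}{r^{1+\sigma}},\qquad
 v[f]=-\frac1{\Gamma(s)}\int_0^\infty\nabla e^{r\Delta}f\,\frac{dr}{r^\sigma}.
\]
We denote by $v^x$ the $x$-component of $v$. For a function $F(x,\tau)$, set $\mathcal H_rF(\cdot,\tau):=e^{r\partial_x^2}F(\cdot,\tau+r)$ and
\[
 \cL F:=c_\sigma\int_0^\infty(F-\mathcal H_rF)\frac{dr}{r^{1+\sigma}},\qquad
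 \cV F:=-\frac1{\Gamma(s)}\int_0^\infty\partial_x\mathcal H_rF\,\frac{dr}{r^\sigma}.
\]
At a given $\tau$, these operators do not see the values of $F$ at smaller $\tau$. We write $o_n(1)$ for a quantity which tends to $0$ as $n\to\infty$ with all other parameters fixed.

\begin{lem}[Limit of large dimension]\label{l:dim}
Let $R'>0$, and let $F,F_\pm$ be bounded Lipschitz functions of $(x,\tau)$, where $F_\pm$ vanish for $\tau\ge R'$.
\begin{enumerate}[label=(\roman*)]
 \item If $\supp f\subset\{\tau\le R'\}$, then $\|v[f]\|_\infty\le C\|f\|_\infty(R')^{1/2-\sigma}$ with $C=C(s)$.
 \item On $\{\tau\le R'\}$ we have $LF=\cL F+o_n(1)$.
 \item If $F_-\le f\le F_+$, then on $\{\tau\le R'\}$
 \[
  |v^x[f]-\cV F_-|\le C\int_0^\infty\|(F_+-F_-)(\cdot,\tau+r)\|_\infty\frac{dr}{r^{1/2+\sigma}}+o_n(1).
 \]
\end{enumerate}
The terms $o_n(1)$ are controlled by $s$, $R'$ and the sup norms and Lipschitz constants of $F,F_\pm$.
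\end{lem}

\begin{proof}
Let $G=(G^x,G^y,G^z)$ be a standard Gaussian vector. Then
\[
 e^{r\Delta}f(X)=\E f(X+\sqrt{2r}G),\qquad \nabla e^{r\Delta}f(X)=(2r)^{-1/2}\,\E[Gf(X+\sqrt{2r}G)].
\]
The variable $\tau_r:=|y+\sqrt{2r}G^y|^2/(2n)$ has mean $\tau+r$ and variance $(4r\tau+2r^2)/n$. The Gaussian measure of a ball of given radius is largest when the ball is centred, and $\E[n^2|G^y|^{-4}]=\frac{n^2}{(n-2)(n-4)}\le9$. Hence $\mathbb P(\tau_r\le R')\le9(R'/r)^2$. The Cauchy--Schwarz inequality, applied to each directional derivative, gives
\begin{equation}\label{dom}
 |\nabla e^{r\Delta}f|\le\|f\|_\infty(2r)^{-1/2}\min\{1,3R'/r\},
\end{equation}
and (i) follows. Next,
\[
 |e^{r\Delta}F-\mathcal H_rF|\le\min\Big\{2\|F\|_\infty,\ \operatorname{Lip}(F)\sqrt{(4rR'+2r^2)/n}\Big\}.
\]
Since $\sigma<\frac12$, (ii) follows by dominated convergence. For (iii), we start from
\[
 |\partial_xe^{r\Delta}(f-F_-)|\le(2r)^{-1/2}\,\E\|(F_+-F_-)(\cdot,\tau_r)\|_\infty .
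\]
Here and in $\partial_xe^{r\Delta}F_-$ we replace $\tau_r$ by $\tau+r$. For each $r$ the error is $o_n(1)$, and it is dominated as in \eqref{dom}.
\end{proof}

Let $u$ be a tube solution with $\supp u(0)\subset\{\tau\le R_0\}$, and let $\{\tau\le R'\}$ be the smallest tube which contains its support for all $t\le T$. The drift $b$ does not act on functions of $(x,\tau)$, so $|D\sqrt\tau|\le|v[u]|/\sqrt{2n}$. By \eqref{max} and Lemmas \ref{l:supp} and \ref{l:dim}(i),
\begin{equation}\label{radius}
 \sqrt{R'}\le\sqrt{R_0}+Cn^{-1/2}\,T\|u(0)\|_\infty(R')^{1/2-\sigma}.
\end{equation}
Thus $R'$ is bounded in terms of $s$, $R_0$, $T$ and $\|u(0)\|_\infty$. If these are bounded independently of $n$, then so is $v[u]$, and
\begin{equation}\label{frozen}
 |D\tau|=o_n(1)\qquad\text{on every fixed tube.}
\end{equation}

\subsection{The initial datum}\label{s:datum}

We first choose the averaged density of the laminate. For $R>1$ and $k>0$ let
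\[
 m(x,\tau):=\Big(1+\frac12\tau^{\sigma-1/2}\sin kx\Big)\one_{[1,R]}(\tau),\qquad V:=\cV m,
\]
\[
 Q_0(x):=-\cL m(x,0),\qquad Q_1(x):=\cL(V\partial_xm)(x,0).
\]
Thus $Q_0>0$ is the compression which $m$ exerts at $\tau=0$, and $Q_1$ is its rate of change when $m$ is transported by $V$. These functions are smooth and periodic in $x$, and $V$ is uniformly continuous.

\begin{lem}[The compression can decrease along the flow]\label{l:m}
There are $R$ and $k$ such that
\[
 Q_1(0)+V(0,0)Q_0'(0)<0 .
\]
\end{lem}

\begin{proof}
With the convention that $q_+^{-\sigma}=0$ for $q\le0$,
\[
 V(x,\tau)=-\frac{k\cos kx}{2\Gamma(s)}\int_1^Rr^{\sigma-1/2}(r-\tau)_+^{-\sigma}e^{-k^2(r-\tau)}\,dr .
\]
The quantity in the lemma equals
\[
 c_\sigma\int_1^Re^{\tau\partial_x^2}\big[(V(0,0)-V(\cdot,\tau))\,\partial_xm(\cdot,\tau)\big](0)\,\frac{d\tau}{\tau^{1+\sigma}} .
\]
After division by $c_\sigma k^2/(4\Gamma(s))$, it converges as $k\to0$ to
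\[
 I_R:=\int_1^R\!\!\int_1^R\tau^{-3/2}r^{\sigma-1/2}\big[(r-\tau)_+^{-\sigma}-r^{-\sigma}\big]\,dr\,d\tau
 =\int_1^R\frac{d\tau}\tau\int_{1/\tau}^{R/\tau}g(q)\,dq,
\]
where $g(q):=q^{-1/2}[(1-1/q)_+^{-\sigma}-1]$ is integrable on $(0,\infty)$. We have $\int_0^1g=-2$. Since $\sigma<\frac12$,
\[
 \int_1^\infty g<\int_1^\infty\big[(q-1)^{-1/2}-q^{-1/2}\big]\,dq=2 .
\]
Hence $I_R/\log R\to\int_0^\infty g<0$ as $R\to\infty$. Take $R$ large and then $k$ small.
\end{proof}

\paragraph{Parameters.} We fix $R$ and $k$ as in Lemma \ref{l:m}. Four more parameters are chosen in this order: $\eta$ small, $h$ small, $\ell$ large and $n$ large. We set
\[
 H:=h\log\frac1h,\qquad \mu:=\frac{h^{1+\sigma}}H,\qquad T_0:=\mu^{-3},\qquad T:=T_0+\frac\eta\mu .
\]
In the rest of Section \ref{s:tube}, the constants $C$ and those in $O(\cdot)$ depend only on $s$, $R$ and $k$. We write $o(1)$ for a quantity which tends to $0$ as $h\to0$ for fixed $\eta$, provided that $\ell$ and then $n$ are large enough. For instance, $\mu$, $h/H$ and $h^{1/2}/\mu$ are $o(1)$. All estimates are uniform with respect to the function $a$ and the tube solution.

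\paragraph{Shells.} Let $\psi(r):=r_+^\sigma/\Gamma(1+\sigma)$. A shell $S$ with position $\tau_S$, scale $d$, relative thickness $\beta_S(x)$ and amplitude $A_S$ is the function
\[
 A_S\,d^\sigma\,\psi(\beta_S(x)-\zeta)\,\one_{\{\zeta\ge0\}},\qquad \zeta:=\frac{\tau-\tau_S}d .
\]
We use the following shells, where $j$ runs over the integers with $\tau_j:=jH\in[1,R]$.
\begin{center}
\begin{tabular}{lcccc}
\toprule
 $S$ & $\tau_S$ & $d$ & $\beta_S$ & $A_S$\\
\midrule
 probe $P$ & $0$ & $1/\ell$ & $1$ & $1$\\
 shell $j$ of the laminate & $\tau_j$ & $h$ & $\beta_j:=\big(\Gamma(2+\sigma)\,m(\cdot,\tau_j)\big)^{1/(1+\sigma)}$ & $e^{-T_0}$\\
 wall $W$ & $\ell$ & $\ell^2$ & $1$ & $1/t_W$\\
\bottomrule
\end{tabular}
\end{center}
Here $\frac12\le\beta_j\le2$, and
\begin{equation}\label{tW}
 t_W:=c_\sigma\int_\ell^\infty\psi(\ell+\ell^2-r)\,\frac{dr}{r^{1+\sigma}}\ge\frac{\ell^\sigma}C .
\end{equation}
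Let $\bar u_0$ be the sum of all these shells. With a probability density $J\in C_c^\infty(0,1)$ we define
\[
 u_0(x,\tau):=\int_0^1\bar u_0(x,\tau+r/n)\,J(r)\,dr .
\]
This function is smooth with bounded derivatives, as one sees by taking $\zeta/\beta_S(x)$ as the integration variable in each shell.

From now on $u$ is a tube solution with datum $u_0$, and $v^x:=v^x[u]$. The layers
\[
 \Lambda_S:=\{\tau_S-h\le\tau\le\tau_S+3d\}
\]
are a positive distance apart. By \eqref{frozen} and Lemma \ref{l:supp}, $u=\sum_Su_S$ with $\supp u_S\subset\Lambda_S$. By \eqref{split}, $u_S$ solves \eqref{G} with the coefficient
\[
 c_S:=-L(u-u_S)\ge0\qquad\text{near }\Lambda_S .
\]
The sum of the shells inside $S$ is bounded by a Lipschitz function of $\tau$ which vanishes for $\tau\ge\tau_S-h$ and does not depend on $n$. Hence, by Lemma \ref{l:dim}(ii),
\begin{equation}\label{inner}
 \text{the shells $S'$ with $\tau_{S'}<\tau_S$ contribute $o_n(1)$ to $c_S$ on $\Lambda_S$.}
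\end{equation}

\subsection{Bounds on a single shell}\label{s:shell}

For $0<\delta\le\frac1{10}$ let $\Psi(r):=\frac1\delta\int_0^\delta\psi(r-r')\,dr'$ and $\chi(r):=\min\{r_+,1\}$. We define the Lipschitz profiles
\[
 \psi_\delta^-(\beta,\zeta):=\Psi(\beta-\zeta-2\delta)\,\chi(\zeta/\delta-2),\qquad
 \psi_\delta^+(\beta,\zeta):=\Psi(\beta-\zeta+3\delta)\,\chi(\zeta/\delta+3).
\]
Since $\psi(r-\delta)\le\Psi(r)\le\psi(r)$, we have for $0\le\beta\le3$
\begin{equation}\label{mass}
 \int_\R\psi_\delta^\pm(\beta,\zeta)\,d\zeta=\frac{\beta^{1+\sigma}}{\Gamma(2+\sigma)}+O(\delta),\qquad
 \int_\R\sup_{0\le\beta\le3}(\psi_\delta^+-\psi_\delta^-)\,d\zeta\le C\delta^\sigma .
\end{equation}
The following proposition is the rigorous form of the logistic law.

\begin{prop}[Bounds on a shell]\label{p:shell}
Let $S$ be one of the shells. Let $\delta\in(0,\frac1{10}]$, $\beta(t,x)\in(0,3]$ and $A(t,x)>0$ be independent of $n$. Assume that $\beta$ and $\log A$ are bounded and Lipschitz, that $\sup_xA\le2\inf_xA$ for each $t$, and that
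\begin{equation}\label{drift}
 \int_0^T\sup_{\Lambda_S}|D\beta|\,dt\le\delta .
\end{equation}
Then for large $n$ the following holds, with
\[
 \e=C\delta^{-s}\sqrt d\,\big(\|\partial_x\beta\|_\infty+\|\partial_x\log A\|_\infty\big)+o_n(1).
\]
\begin{enumerate}[label=(\roman*)]
 \item If $\beta(0)\ge\beta_S$, $A(0)\ge A_S$ and $DA\ge A(c_S-(1-\e)A)$ on $\Lambda_S$, then $u_S\le Ad^\sigma\psi_\delta^+(\beta,\zeta)$.
 \item If $\beta(0)\le\beta_S$, $A(0)\le A_S$ and $DA\le A(c_S-(1+\e)A)$ on $\Lambda_S$, then $u_S\ge Ad^\sigma\psi_\delta^-(\beta,\zeta)$.
 \item If $Lu\le\nu$ for $t>t'$, then for $t>t'$ the condition on $DA$ in (ii) may be replaced by $DA\le-\nu A$.
\end{enumerate}
\end{prop}

\begin{proof}
Let
\[
 E(t):=\frac1{nd}+\int_0^t\sup_{\Lambda_S}\big(|D\beta|+|D\zeta|\big).
\]
By \eqref{frozen} and \eqref{drift}, $E\le2\delta$ for large $n$. Our barriers are
\[
 \varphi^+:=Ad^\sigma\,\Psi(\beta-\zeta+E+\delta),\qquad
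 \varphi^-:=Ad^\sigma\,\Psi(\beta-\zeta-E)\,\chi\Big(\frac{\zeta-E}\delta\Big).
\]
The term $1/(nd)$ in $E$ accounts for the mollification of $\bar u_0$. It ensures that $\varphi^+(0)\ge u_S(0)$ in case (i), and that $\varphi^-(0)\le u_S(0)$ in case (ii). The functions $\Psi$ and $\chi$ are nondecreasing, so the definition of $E$ gives
\begin{equation}\label{Dphi}
 D\varphi^+\ge\frac{DA}A\varphi^+,\qquad D\varphi^-\le\frac{DA}A\varphi^-\qquad\text{on }\Lambda_S .
\end{equation}
Moreover, $\supp\varphi^-\subset\Lambda_S$. In case (i), Lemma \ref{l:supp} yields $-E\le\zeta\le\beta+E$ on $\supp u_S$.

It remains to estimate $L\varphi^\pm$. Let
\[
 \cL_0F(x,\tau):=c_\sigma\int_0^\infty\big(F(x,\tau)-F(x,\tau+r)\big)\frac{dr}{r^{1+\sigma}} .
\]
An integration by parts and the identity $\int_0^1(1-r)^{\sigma-1}r^{-\sigma}dr=\Gamma(\sigma)\Gamma(s)$ show that $\cL_0[\psi(\tau_0-\cdot)]=\one_{\{\tau<\tau_0\}}$. Averaging over $\tau_0$, we get
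\[
 \cL_0\big[d^\sigma\Psi(\beta-\zeta)\big]=\chi\Big(\frac{\beta-\zeta}\delta\Big).
\]
Hence $\cL_0\varphi^+=A$ on $\supp u_S$. If $F\ge0$ and $g$ is nondecreasing in $\tau$, then $\cL_0(gF)\le g\,\cL_0F$. Hence $\cL_0\varphi^-\le A$.

Consider a point with $\zeta\ge-1$. Then $\varphi^\pm(\cdot,\tau+r)$ vanishes for $r\ge5d$. Since $|\Psi'|\le C\delta^{-s}$, its Lipschitz constant in $x$ is at most $CAd^\sigma\delta^{-s}\Xi$ for all $r\ge0$, where $\Xi:=\|\partial_x\beta\|_\infty+\|\partial_x\log A\|_\infty$. Therefore
\[
 |\cL\varphi^\pm-\cL_0\varphi^\pm|\le CAd^\sigma\delta^{-s}\,\Xi\int_0^{5d}\frac{\sqrt r\,dr}{r^{1+\sigma}}\le C'A\,\delta^{-s}\sqrt d\;\Xi .
\]
With Lemma \ref{l:dim}(ii) we obtain $L\varphi^+\ge(1-\e)A$ on $\supp u_S$ and $L\varphi^-\le(1+\e)A$ on $\supp\varphi^-$. Together with \eqref{Dphi}, this verifies the hypotheses of Lemma \ref{l:comp} for $u_S$. For (iii), note that $Lu_S-c_S=Lu$ near $\Lambda_S$. The stated bounds follow from $E\le2\delta$.
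\end{proof}

\subsection{The wall, the laminate and the probe}\label{s:three}

We apply Proposition \ref{p:shell} from the outside inwards. Let $\Omega:=\{\tau\le R+1\}$.

\paragraph{Step 1: the wall.} By \eqref{inner}, $c_W=o_n(1)$. For any fixed $\delta$, parts (i) and (ii) apply with $\beta=1$ and $A=1/(t_W+(1\mp\delta)t)$. The resulting bounds on $u_W$ do not depend on $x$. We apply Lemma \ref{l:dim}(ii) and (iii), and let first $n\to\infty$ and then $\delta\to0$. On $\Omega$ this gives $v^x[u_W]=o_n(1)$ and
\[
 -Lu_W=\frac{c_\sigma}{t_W+t}\int_\ell^\infty\frac{\psi(\ell+\ell^2-r)}{(r-\tau)^{1+\sigma}}\,dr+o_n(1).
\]
By \eqref{tW}, for large $\ell$ and $n$,
\begin{equation}\label{wall}
 |v^x[u_W]|\le\mu^4,\qquad |Lu_W+1|\le\mu^4\qquad\text{on }[0,T]\times\Omega .
\end{equation}
In particular, $c_S\ge1-\mu^4$ for all other shells.

\paragraph{Step 2: sums over the laminate.} Let $F=\sum_jF_j(x,\tau)$, where $0\le F_j\le Ch^\sigma$ and $F_j$ is supported in $\{|\tau-\tau_j|\le4h\}$. For all $\tau\ge0$ and $r_0>0$,
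\begin{equation}\label{near}
 \int_0^{r_0}\|F(\cdot,\tau+r)\|_\infty\frac{dr}{r^{1/2+\sigma}}\le C\big(h^{1/2}+\mu r_0^{1/2-\sigma}\big)=C\mu\big(r_0^{1/2-\sigma}+o(1)\big).
\end{equation}
Indeed, the two nearest shells contribute at most $Ch^{1/2}$, and the $i$-th of the remaining ones contributes at most $Ch^{1+\sigma}(iH)^{-1/2-\sigma}$.

Suppose in addition that $\int F_j\,d\tau=h^{1+\sigma}(\tilde m(x,\tau_j)+O(\delta))$, where $\tilde m$ is bounded and uniformly continuous on $\R\times[1,R]$ and zero elsewhere. For $r\ge r_0$, the kernels of $\cV$ and $\cL$ are continuous functions of $r$ with values in $L^1(dx)$. On this range the sums over $j$ are therefore $\mu$ times Riemann sums with mesh $H$. Letting $h\to0$, and then $r_0\to0$ with the help of \eqref{near}, we obtain
\begin{align}
 \cV F&=\mu\big(\cV\tilde m+O(\delta)+o(1)\big)&&\text{on }\Omega,\label{RV}\\
 \cL F&=\mu\big(\cL\tilde m(\cdot,0)+O(\delta)+o(1)\big)&&\text{on }\Lambda_P.\label{RL}
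\end{align}
In the same way, if $\int\|F_j(\cdot,\tau)\|_\infty d\tau\le C\delta^\sigma h^{1+\sigma}$ for all $j$, then
\begin{equation}\label{RE}
 \int_0^\infty\|F(\cdot,\tau+r)\|_\infty\frac{dr}{r^{1/2+\sigma}}\le C\mu\big(\delta^\sigma+o(1)\big).
\end{equation}

\paragraph{Step 3: rough bounds.} We claim that
\begin{equation}\label{rough}
 u_S\le2d^\sigma\psi^+_{1/10}(2,\zeta)\qquad\text{for every }S\ne W .
\end{equation}
We argue by induction, starting with the outermost shell of the laminate and ending with the probe. If \eqref{rough} holds for the shells of the laminate outside $S$, then \eqref{inner}, \eqref{wall} and Lemma \ref{l:dim}(ii) give
\[
 c_S\le1+\mu^4+C\sum_{i\ge1}\frac{h^{1+\sigma}}{(iH)^{1+\sigma}}+o_n(1)=1+o(1).
\]
Proposition \ref{p:shell}(i) with $\beta=A=2$ then gives \eqref{rough} for $S$.

By \eqref{rough} and Lemma \ref{l:dim}(i), $|v[u_P]|\le C\ell^{-1/2}\le\mu^4$. Let $u_\Sigma:=\sum_ju_j$. We apply Lemma \ref{l:dim}(iii) to $u_\Sigma$ with $F_-=0$, and use \eqref{near} with $r_0=R+1$. Together with \eqref{wall} this gives
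\begin{equation}\label{vrough}
 |v^x|\le C\mu\qquad\text{on }[0,T]\times\Omega .
\end{equation}
Before time $T_0$ the velocity is much smaller. The piece $u_\Sigma$ solves \eqref{G} with $c\le1+2\mu^4$ on its support. Hence $u_\Sigma\le Ch^\sigma e^{t-T_0}$ for $t\le T_0$ by \eqref{max}, and by Lemma \ref{l:dim}(i) the same bound holds for $|v[u_\Sigma]|$. With $t_a:=T_0+\mu^{-1/2}$ we conclude that
\begin{equation}\label{disp}
 \int_0^{t_a}\sup_\Omega|v^x|\,dt=o(1),\qquad \int_0^T\sup_\Omega|v^x|\,dt\le C\eta .
\end{equation}

\paragraph{Step 4: the motion of the laminate.} Let $\delta$ be independent of $h$. Suppose that functions $\tilde\beta_j(t,x)$ satisfy $\tilde\beta_j(0)=\beta_j$, $|\partial_x\tilde\beta_j|\le C$ and the conditions on $\beta$ in Proposition \ref{p:shell}. Then $\e=o(1)$ and $1-\mu^4\le c_j\le1+o(1)$. Part (i) applies with $A=1+\delta$. Part (ii) applies with the solution of
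\[
 A'=A\big(1-\mu^4-(1+\delta/2)A\big),\qquad A(0)=e^{-T_0}.
\]
This solution satisfies $1/A(t)\le e^{T_0-(1-\mu^4)t}+(1+\delta/2)/(1-\mu^4)$, so $A\ge1-\delta$ for $t\ge t_a$. Setting
\[
 F_\pm:=(1\pm\delta)h^\sigma\sum_j\psi_\delta^\pm\Big(\tilde\beta_j,\frac{\tau-\tau_j}h\Big),
\]
we obtain
\begin{equation}\label{sand}
 u_\Sigma\le F_+\quad\text{on }[0,T],\qquad u_\Sigma\ge F_-\quad\text{on }[t_a,T].
\end{equation}
We use \eqref{sand} twice.

First we take $\tilde\beta_j=\beta_j$. By \eqref{disp}, condition \eqref{drift} holds with $\delta=C\eta$. By \eqref{mass}, we may apply \eqref{RV} to $F_-$ with $\tilde m=m$, and \eqref{RE} to $F_+-F_-$. Lemma \ref{l:dim}(iii) then yields
\begin{equation}\label{vfine}
 v^x=\mu\big(V+O(\eta^\sigma)\big)\qquad\text{on }[t_a,T]\times\Omega .
\end{equation}

Next let $\vartheta(t):=\mu(t-T_0)_+\in[0,\eta]$ and $V_j:=V(\cdot,\tau_j)$, and take $\tilde\beta_j:=\beta_j-\vartheta V_j\beta_j'$. Then
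\[
 D\tilde\beta_j=(v^x-\vartheta'V_j)\beta_j'-\vartheta\,v^x(V_j\beta_j')' .
\]
By \eqref{disp}, the interval $[0,t_a]$ contributes $o(1)$ to the integral in \eqref{drift}. On $[t_a,T]\times\Lambda_j$ we have $|D\tilde\beta_j|\le C\mu\eta^\sigma$ by \eqref{vfine}. Thus \eqref{drift} holds with $\delta=C\eta^{1+\sigma}$. Furthermore,
\[
 \frac{\tilde\beta_j^{1+\sigma}}{\Gamma(2+\sigma)}=(m-\vartheta V\partial_xm)(\cdot,\tau_j)+O(\eta^2).
\]
The compression which $u_\Sigma$ exerts on $\Lambda_P$ is monotone in $u_\Sigma$. We combine \eqref{sand}, Lemma \ref{l:dim}(ii), \eqref{RL} and \eqref{wall}. For a constant $C_*$ which does not depend on $\eta$, we find on $\Lambda_P$
\begin{equation}\label{cP}
\begin{aligned}
 c_P&\le1+\mu\big(Q_0+\vartheta Q_1+C_*\eta^{1+\sigma}\big)&&\text{for }t\in[0,T],\\
 c_P&\ge1+\mu\big(Q_0+\vartheta Q_1-C_*\eta^{1+\sigma}\big)&&\text{for }t\in[t_a,T].
\end{aligned}
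\end{equation}

\paragraph{Step 5: the probe.} Up to here we have not used \eqref{ABM}. Suppose now that it holds. For small $h$ it implies
\begin{equation}\label{nu}
 Lu\le M\mu^3\le\nu:=\eta^\sigma\mu^2\qquad\text{for }t>T_0 .
\end{equation}
We apply Proposition \ref{p:shell} to the probe with $\beta=1$ and $\delta=\mu^2$. With $t_b:=t_a+\mu^{-1/2}$, the amplitudes are
\begin{align*}
 A^+&:=1+\mu\big(Q_0+\vartheta Q_1+2C_*\eta^{1+\sigma}\big),\\
 A^-&:=1+\mu\Big(\chi\big(\mu^{1/2}(t-t_a)\big)Q_0-2C_*\eta^{1+\sigma}\Big)-\mu^2(t-t_b)_+\big(V(\cdot,0)Q_0'+C_*\eta^\sigma\big).
\end{align*}
They satisfy $A^-(0)\le1\le A^+(0)$. Since $d=1/\ell$, we have $\e\le\mu^2$ for large $\ell$ and $n$.

By \eqref{vrough}, $|DA^+|\le C\mu^2$. By \eqref{cP}, $c_P-(1-\e)A^+\le-\frac12C_*\eta^{1+\sigma}\mu$. Hence part (i) applies to $A^+$.

On $[0,t_b]$ we have $|DA^-|\le C\mu^{3/2}$ and $c_P-(1+\e)A^-\ge\frac12C_*\eta^{1+\sigma}\mu$. For $t\le t_a$ the latter follows from $c_P\ge1-\mu^4$. For $t_a\le t\le t_b$ it follows from \eqref{cP}, $Q_0>0$ and $\vartheta\le2\mu^{1/2}$. So the condition in part (ii) holds up to time $t_b$. For $t>t_b$ we have $\partial_xA^-=\mu(Q_0'+O(\eta))$, and \eqref{vfine} gives
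\[
 DA^-\le-(C_*-C)\eta^\sigma\mu^2
\]
with $C$ independent of $C_*$. We may assume that $C_*\ge C+2$. Then $DA^-\le-\nu A^-$, and by \eqref{nu} part (iii) applies.

We have shown that $A^-\psi_\delta^-(1,\zeta)\le\ell^\sigma u_P\le A^+\psi_\delta^+(1,\zeta)$. The two outer functions are continuous, so we may compare them at $t=T$, $x=0$ and $\zeta=\frac12$. This gives $A^-(T,0)\le(1+C\mu^2)A^+(T,0)$. After subtracting $1+\mu Q_0(0)$ and dividing by $\mu\eta$, we obtain
\[
 Q_1(0)+V(0,0)Q_0'(0)\ge-5C_*\eta^\sigma-o(1).
\]
For small $\eta$ and $h$ this contradicts Lemma \ref{l:m}. Theorem \ref{t:tube} is proved.

\section{Proof of Theorem \ref{t:main}}\label{s:blow}

In this section $N$ is fixed, and constants may depend on it.

\subsection{The Barenblatt solution}

Let $\kappa:=1/(N+2\sigma)$. By \cite[Theorem 2.2 and its proof]{BIK}, a positive multiple $\Phi$ of $(1-|X|^2)_+^\sigma$ satisfies $v[\Phi]=\kappa X$ on $B(0,1)$, and
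\[
 U(t,X):=(1+t)^{-N\kappa}\,\Phi\big((1+t)^{-\kappa}X\big)
\]
solves \eqref{PME}. For $\xi=|X|\ge1$ write $v[\Phi]=(\kappa\xi-g(\xi))X/\xi$. Then $g(1)=0$ and
\begin{equation}\label{g}
 (\xi^{N-1}g)'=\xi^{N-1}(N\kappa-L\Phi).
\end{equation}
Outside the unit ball, $L\Phi<0$ and $v[\Phi]$ points outwards. Hence $0<g(\xi)\le\kappa\xi$ for $\xi>1$.

The following uniqueness property is essentially known. We include the argument, which uses the energy of \cite{CV2}, in order to cover our class of solutions.

\begin{lem}\label{l:uniq}
$U$ is the only weak solution with datum $\Phi$.
\end{lem}

\begin{proof}
A weak solution $\rho$ with this datum has bounded velocity, and thus compact support by Lemma \ref{l:supp}. In the time variable $\log(1+t)$, the function $\tilde\rho:=(1+t)^{N\kappa}\rho(t,(1+t)^\kappa X)$ solves the continuity equation with velocity $v[\tilde\rho]-\kappa X$. The energy
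\[
 \mathcal E(\tilde\rho):=\frac12\int\tilde\rho\,(-\Delta)^{-s}\tilde\rho+\frac\kappa2\int|X|^2\tilde\rho
\]
has derivative $-\int\tilde\rho\,|v[\tilde\rho]-\kappa X|^2\le0$. This follows by mollifying the Riesz kernel, since $v[\tilde\rho]$ is uniformly continuous. The function $\Pi:=(-\Delta)^{-s}\Phi+\kappa|X|^2/2$ is constant on the unit ball, and its radial derivative outside the ball is $g>0$. As the mass is conserved,
\[
 0\ge\mathcal E(\tilde\rho)-\mathcal E(\Phi)=\frac12\|\tilde\rho-\Phi\|_{\dot H^{-s}}^2+\int(\Pi-\Pi(0))\tilde\rho\ge\frac12\|\tilde\rho-\Phi\|_{\dot H^{-s}}^2 .\qedhere
\]
\end{proof}

\begin{lem}[Compression ahead of the free boundary]\label{l:traj}
For every $t_2>0$ there is an integral curve $q(t)e_z$ of $v[U]$ which lies outside $\supp U(t)$ for $0\le t<t_2$ and reaches the free boundary at $t=t_2$. The compression $\gamma(t):=-LU(t,q(t)e_z)$ satisfies
\begin{equation}\label{alpha}
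 (t_2-t)\gamma(t)\to\alpha:=\frac s\sigma>1\qquad\text{as }t\nearrow t_2 .
\end{equation}
Moreover, $q'/q$ is bounded, and along the curve
\begin{equation}\label{strain}
 \nabla v[U]=\frac{q'}qI-\Big(\gamma+N\frac{q'}q\Big)e_z\otimes e_z .
\end{equation}
\end{lem}

\begin{proof}
Substituting $Y=e_z+(\xi-1)Z$ in the singular integral, we get
\[
 -(\xi-1)^\sigma L\Phi(\xi e_z)=C\int\frac{(-2Z\cdot e_z-(\xi-1)|Z|^2)_+^\sigma}{|e_z-Z|^{N+2\sigma}}\,dZ .
\]
By monotone convergence this tends to some $c_0\in(0,\infty)$ as $\xi\searrow1$. By \eqref{g}, $g(\xi)/(\xi-1)^s\to c_0/s$. Since also $g\le\kappa\xi$, we can define $\xi(t)>1$ for $t<t_2$ by
\[
 \int_1^{\xi(t)}\frac{d\xi}{g(\xi)}=\log\frac{1+t_2}{1+t}.
\]
Then $q:=(1+t)^\kappa\xi(t)$ gives an integral curve, and $(\xi(t)-1)^\sigma/(t_2-t)\to\sigma c_0/(s(1+t_2))$. As $\gamma=-L\Phi(\xi(t)e_z)/(1+t)$, this proves \eqref{alpha}. Finally, the gradient of the radial field $v[U]$ has the tangential eigenvalue $q'/q$ and the trace $-\gamma$, which is \eqref{strain}.
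\end{proof}

\subsection{Reduction to Theorem \ref{t:tube}}\label{s:red}

Let $M:=\frac\alpha{\alpha-1}+1=\frac s{2s-1}+1$. We take $T_0$, $T$ and $n_0$ from Theorem \ref{t:tube} and set $N_0:=n_0+2$. Fix $N\ge N_0$ and the corresponding $u_0$, as well as $t_1$, $t_2$ and $K$. Let $q$ and $\gamma$ be as in Lemma \ref{l:traj}.

For $i\ge1$, let $u_0^i\in C_c^\infty$ be the product of $u_0$ with a standard cut-off in $(x,z)$ at scale $i$. These functions are uniformly bounded and uniformly Lipschitz, so $\sup_i\|Lu_0^i\|_\infty<\infty$.

\paragraph{The change of time.} For a constant $\Theta>0$, define $\theta$ on $[0,t_2)$ by
\begin{equation}\label{theta}
 \theta(0)=0,\qquad \theta'(t)=\Theta\,q(t)^{-2\sigma}\exp\int_0^t\gamma .
\end{equation}
By \eqref{alpha}, $\theta\to\infty$ and $((t_2-t)\theta')'/\theta'\to\alpha-1$ as $t\nearrow t_2$. By l'H\^opital's rule, $(t_2-t)\theta'/\theta\to\alpha-1$. Given $t'\in(t_1,t_2)$, we fix $\Theta$ by $\theta(t')=T_0$. Then $\Theta\to0$ as $t'\nearrow t_2$. Hence we can choose $t'$ such that
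\begin{equation}\label{choice}
 (K+1+\gamma)\frac\theta{\theta'}\le M\quad\text{on }[t',t_2),\qquad \theta'(0)\sup_i\|Lu_0^i\|_\infty\le1 .
\end{equation}
Let $t''\in(t',t_2)$ be given by $\theta(t'')=T$.

\paragraph{The data.} For small $\lambda>0$, let $\Phi_\lambda$ be a mollification of $\Phi$ at scale $\lambda$, and let
\[
 \rho_0^{i,\lambda}(X):=\Phi_\lambda(X)+(\lambda q(0))^{2\sigma}\theta'(0)\,u_0^i\Big(\frac{X-q(0)e_z}{\lambda q(0)}\Big).
\]
The two terms have disjoint supports for small $\lambda$. Each of them is a function $f$ with $Lf\le1$, by $L\Phi\le N\kappa$ and \eqref{choice}, and with $Lf\le0$ outside its support. Hence $L\rho_0^{i,\lambda}\le1$.

The scaling $\rho\mapsto r^{2\sigma}\rho(t,X/r)$ preserves \eqref{PME} and bounds on $\Delta p$. For small $r$ it moves the support into $B(0,1)$ and makes the datum smaller than $1$. It therefore suffices to derive a contradiction from the following assumption: for every $i$ and all small $\lambda$ there is a weak solution $\rho^\lambda$ with datum $\rho_0^{i,\lambda}$ and
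\begin{equation}\label{assume}
 L\rho^\lambda\le K\qquad\text{on }(t_1,t_2)\times\R^N.
\end{equation}

\paragraph{Separation of the cloud.} Fix $i$ and let $\lambda\to0$. By \eqref{max}, conservation of mass and Lemmas \ref{l:cpt} and \ref{l:uniq}, $\rho^\lambda\to U$ weakly-$*$, uniformly in time, and $v[\rho^\lambda]\to v[U]$ locally uniformly.

Let $\Delta_t(X)$ be the distance from $X$ to $\supp U(t)\cup\{q(t)e_z\}$. Choose $r_0>0$ such that the two parts of this set are at least $8r_0$ apart for $t\le t''$. On $\{0<\Delta_t<2r_0\}$ the material derivative of $\rho^\lambda$ satisfies
\[
 D\Delta_t\le C\Delta_t+\e_\lambda,\qquad\text{where }\e_\lambda\to0 .
\]
Near $q(t)e_z$ this holds because $v[U]$ is Lipschitz there, and near $\supp U(t)$ it holds because $g\ge0$. We apply Lemma \ref{l:supp} to $\min\{(\Delta_t-E)_+,r_0\}$, where $E'=CE+\e_\lambda$ and $E(0)$ is the maximum of $\Delta_0$ on $\supp\rho_0^{i,\lambda}$. Since $E\to0$, we obtain $\rho^\lambda=\rho_1+\rho_2$ on $[0,t'']$, where $\rho_1$ is supported within distance $E$ of $\supp U(t)$ and $\rho_2$ within distance $E$ of $q(t)e_z$.

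The mass of $\rho_2$ tends to $0$, so $\rho_1\to U$. Hence $v[\rho_1]\to v[U]$ in $C^2(B(q(t)e_z,2r_0))$, uniformly in $t\le t''$. The integral curve $X_\lambda(t)$ of $v[\rho_1]$ which starts at $q(0)e_z$ converges uniformly to $q(t)e_z$.

\paragraph{The blow-up.} Define $u^\lambda$ on $[0,T]\times\R^N$ by
\[
 \rho_2\big(t,X_\lambda+\lambda qY\big)=(\lambda q)^{2\sigma}\,\theta'\,u^\lambda(\theta(t),Y).
\]
Then $u^\lambda(0)=u_0^i$. By \eqref{theta}, the logarithmic derivative of $q^{2\sigma}\theta'$ is $\gamma$. Using \eqref{split} and the homogeneity of $v$, we find that $u^\lambda$ solves \eqref{G} with
\begin{align*}
 b^\lambda&=\frac1{\theta'}\bigg(\frac{v[\rho_1](X_\lambda+\lambda qY)-v[\rho_1](X_\lambda)}{\lambda q}-\frac{q'}qY\bigg),\\
 c^\lambda&=-\frac1{\theta'}\Big(L\rho_1(X_\lambda+\lambda qY)+\gamma\Big).
\end{align*}
Here $v[\rho_1]$ and $L\rho_1$ are cut off between the distances $r_0$ and $2r_0$ from $q(t)e_z$. Thus $\nabla b^\lambda$ and $c^\lambda$ are uniformly bounded, and so $u^\lambda$ is bounded in $L^1\cap L^\infty$. By \eqref{strain}, $c^\lambda\to0$ and $b^\lambda\to-a\,(Y\cdot e_z)e_z$ together with its gradient, locally uniformly, where $a:=(\gamma+Nq'/q)/\theta'$.

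On any bounded set of points $Y$, for small $\lambda$, \eqref{assume} gives $\theta'Lu^\lambda\le K-L\rho_1\le K+1+\gamma$. By \eqref{choice}, this implies $Lu^\lambda\le M/\theta$ for $T_0<\theta<T$. Lemma \ref{l:cpt} now provides a limit $u^i$ with datum $u_0^i$ which satisfies \eqref{ABM}. The $y$-component of its velocity is bounded, so $u^i$ is a tube solution by Lemma \ref{l:supp}.

Finally, by \eqref{max} and \eqref{radius}, the functions $u^i$ are uniformly bounded and supported in a common tube. The function $a$ does not depend on $i$. A second application of Lemma \ref{l:cpt} gives a tube solution with datum $u_0$ which satisfies \eqref{ABM}. This contradicts Theorem \ref{t:tube}, and Theorem \ref{t:main} is proved.

\subsection{Proof of Corollary \ref{c:gen}}\label{s:gen}

For rational $0<t_1<t_2$ and an integer $K\ge1$, let $\mathcal F\subset\mathcal X$ be the set of data which admit a weak solution on $[0,t_2]$ with $L\rho\le K$ on $(t_1,t_2)\times\R^N$. By Lemma \ref{l:cpt}, $\mathcal F$ is closed. By Baire's theorem it is enough to show that $\mathcal F$ has empty interior.

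Let $f\in\mathcal X$ have compact support; such functions are dense. Let $\rho_0$ be the datum of Theorem \ref{t:main} for the constant $K+1$. With $r_j^{2\sigma}:=e^{-2j}$, the functions
\[
 f_j:=f+r_j^{2\sigma}\rho_0\Big(\frac{X-je_z}{r_j}\Big)
\]
converge to $f$ in $\mathcal X$. Suppose that $f_j\in\mathcal F$ for infinitely many $j$. The corresponding solutions have uniformly bounded velocities. They therefore split as $\rho_1+\rho_2$, with $\supp\rho_1\subset B(0,C)$ and $\supp\rho_2\subset B(je_z,C)$. On $B(je_z,2C)$, the field $v[\rho_1]$ and its gradient tend to $0$.

Let $X_j(t)$ be the integral curve of $v[\rho_1]$ which starts at $je_z$, and set $u^j(t,Y):=r_j^{-2\sigma}\rho_2(t,X_j+r_jY)$. By \eqref{split}, $u^j$ solves \eqref{G} with datum $\rho_0$, with $b^j(t,0)=0$ and with $\|\nabla b^j\|_\infty+\|c^j\|_\infty\to0$. For large $j$ it satisfies $Lu^j\le K+1$ on $(t_1,t_2)\times\R^N$. The limit provided by Lemma \ref{l:cpt} contradicts the choice of $\rho_0$. Hence $f_j\notin\mathcal F$ for large $j$.

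\appendix

\section{Proof of Lemmas \ref{l:comp} and \ref{l:cpt}}\label{s:app}

\paragraph{A chain rule.} Let $u$ solve \eqref{G}, write $v:=v[u]$, and let $\varphi\ge0$ be bounded and Lipschitz. Let $B$ be a $C^1$ function on $[0,\infty)^2$ with locally Lipschitz gradient. We claim that $B=B(u,\varphi)$ satisfies
\begin{equation}\label{chain}
 \partial_tB+\nabla\cdot\big(B(v+b)\big)=(uB_u-B)(c-Lu)+(c+\nabla\cdot b)B+B_\varphi D\varphi
\end{equation}
in the sense of distributions, with initial value $B(u(0),\varphi(0))$. The product with $Lu$ is defined by the duality between $H^\sigma$ and $H^{-\sigma}$.

Let the index $\delta$ denote mollification in space with a kernel $J_\delta$ supported in $B(0,\delta)$. Then
\[
 \partial_tu_\delta+\nabla\cdot(u_\delta v_\delta)+b\cdot\nabla u_\delta=cu_\delta-\nabla\cdot R_\delta+r_\delta,\qquad R_\delta:=(uv)_\delta-u_\delta v_\delta .
\]
Since $b$ is Lipschitz and $c$ is bounded, $r_\delta\to0$ in $L^1_{\rm loc}$ by the commutator lemma \cite[Lemma II.1]{DL}. As in \cite{CET}, we write
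\[
 R_\delta(X)=\int J_\delta(Z)\big(u(X-Z)-u_\delta(X)\big)\big(v(X-Z)-v(X)\big)\,dZ .
\]
Let $O_\delta(X)^2:=\delta^{-N}\int_{B(0,\delta)}|u(X-Z)-u(X)|^2dZ$. Then $|R_\delta|\le C\delta^{1-2\sigma}O_\delta$ and $|\nabla u_\delta|\le C\delta^{-1}O_\delta$. Thus $R_\delta\to0$ uniformly, and
\[
 |R_\delta|\,|\nabla u_\delta|\le C\int_{B(0,\delta)}\frac{|u(X-Z)-u(X)|^2}{|Z|^{N+2\sigma}}\,dZ\to0\qquad\text{in }L^1_{\rm loc}([0,T]\times\R^N),
\]
because $u\in L^2(0,T;H^\sigma_{\rm loc})$.

The function $u_\delta$ is locally Lipschitz in $(t,X)$ up to $t=0$. So \eqref{chain} holds for $u_\delta$ and $v_\delta$, with the additional term $B_u(u_\delta,\varphi)(r_\delta-\nabla\cdot R_\delta)$. By the estimates above, this term tends to $0$ in the sense of distributions. Next, $Lu_\delta\to Lu$ strongly in $L^2H^{-\sigma}_{\rm loc}$. The function $(uB_u-B)(u_\delta,\varphi)$ is a Lipschitz function of $(u_\delta,\varphi)$, so it converges weakly in $L^2H^\sigma_{\rm loc}$. All other terms converge by dominated convergence. This proves \eqref{chain}.

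\paragraph{Proof of Lemma \ref{l:comp}.} In case (i) let $f:=(u-\varphi)_+$. In cases (ii) and (iii) let $f:=-(\varphi-u)_+$. For $\e>0$ we apply \eqref{chain} to
\[
 B^\e:=\Big((u+\e)\log\frac{u+\e}{\varphi+\e}-u+\varphi\Big)\one_{\{f\ne0\}},
\]
for which
\[
 uB^\e_u-B^\e=f-\e B^\e_u,\qquad B^\e_\varphi=-\frac f{\varphi+\e}.
\]
The function $\e B_u^\e$ is $1$-Lipschitz in each of $u$ and $\varphi$, and it tends to $0$ uniformly. Hence it tends to $0$ weakly in $L^2H^\sigma_{\rm loc}$. In cases (i) and (ii) the hypothesis gives
\[
 B^\e_\varphi D\varphi\le-\frac\varphi{\varphi+\e}\,f\,(c-L\varphi),
\]
and $\varphi>0$ wherever $f\ne0$. As $\e\to0$, the functions $B^\e$ converge boundedly to a function $B$ with $B\ge f^2/C$ and zero initial value. In the limit,
\begin{equation}\label{kato}
 \partial_tB+\nabla\cdot\big(B(v+b)\big)\le-fL(u-\varphi)+CB\le-\frac12L(f^2)+CB .
\end{equation}
The last step is the inequality $F'(g)Lg\ge L(F(g))$ for convex $F\in C^1$ \cite{CC}, applied to $g=u-\varphi$. It holds pointwise for the mollifications of $g$ and passes to the limit as above.

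In case (iii) and for $t>t'$, we have instead
\[
 f(c-Lu)\le\nu|f|,\qquad B^\e_\varphi D\varphi\le-\nu|f|\frac\varphi{\varphi+\e}.
\]
For these times, \eqref{kato} therefore holds with the right-hand side $CB$.

We now test with $\omega$. This is justified by a cut-off, since $B$ and $f$ are bounded and $L$ maps $W^{1,1}$ continuously to $L^1$. By \eqref{omega} and $f^2\le CB$,
\[
 \int B(t)\,\omega\le C\int_0^t\!\!\int B\,\omega\qquad\text{for a.e.\ }t .
\]
Hence $f=0$ a.e., and by weak-$*$ continuity the comparison holds for every $t$.

\paragraph{Proof of Lemma \ref{l:cpt}.} Take $\varphi=1$, add the identities \eqref{chain} for the two choices of $f$, and let $\e\to0$. We obtain \eqref{chain} for $B=u\log u-u+1$, with $uB_u-B=u-1$ and without the last term. Testing with $\phi^2$, where $\phi\in C_c^\infty(\R^N)$, gives
\[
 \int_0^T\langle Lg,g\phi^2\rangle\,dt\le C(\phi),\qquad g:=u^i-1,
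\]
uniformly in $i$. From the identity
\[
 (g\phi-g'\phi')^2-(g-g')(g\phi^2-g'\phi'^2)=gg'(\phi-\phi')^2,
\]
in which primes denote the values at a second point, we get
\[
 \|g\phi\|_{\dot H^\sigma}^2\le\langle Lg,g\phi^2\rangle+\|g\|_\infty^2\|\phi\|_{\dot H^\sigma}^2 .
\]
Thus $u^i$ is bounded in $L^2(0,T;H^\sigma_{\rm loc})$.

By \eqref{G}, the functions $t\mapsto\int u^i\phi$ are uniformly Lipschitz. So a subsequence converges weakly-$*$, uniformly in $t$. The kernel of $v$ is locally integrable, and the contribution of its tail is uniformly small by the $L^1$ bound or by the common tube. Hence $v[u^i]\to v[u]$ locally uniformly. Writing $b\cdot\nabla u=\nabla\cdot(bu)-u\nabla\cdot b$, we can pass to the limit in every term of \eqref{G}.

\end{document}
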